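\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Fixed points and interpolation for quantified provability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\QGL}{\mathbf{QGL}}
\newcommand{\QS}{\mathbf{QS}}
\newcommand{\QPL}{\mathbf{QPL}}
\newcommand{\EA}{\mathbf{EA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\TA}{\mathbf{TA}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}[1]{\overline{#1}}
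\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\idle}{\mathsf{i}}
\newcommand{\wait}{\mathsf{w}}
\newcommand{\act}{\mathsf{a}}

\begin{document}

\maketitle

\begin{abstract}
We determine which quantified provability logics have the fixed point property.
The logic of a theory $T$ relative to a metatheory $U$ has it exactly when $U$, together with some finitely iterated consistency statement for $T$, proves uniform reflection for $T$.
In particular, the true quantified provability logic of Peano arithmetic has explicit fixed points.
We also show that Craig interpolation and Beth definability fail whenever $T$ is consistent and $U$ is a consistent extension of Peano arithmetic.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

By a theorem of de Jongh and Sambin \cite{Sam76}, self-reference can be eliminated in the propositional provability logic $\GL$.
If $p$ occurs in $A(p)$ only under $\Box$, then some formula $F$ in the remaining variables satisfies $\GL \vdash F \leftrightarrow A(F)$.
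This is the fixed point property (FPP).
The logic $\GL$ also has the Craig interpolation property (CIP) \cite{Smo78,Boo79}, and Smory\'nski \cite{Smo78} showed how to obtain fixed points as interpolants.
Solovay's logic $\mathbf{S}$ of the always true principles of provability \cite{Sol76} inherits FPP from $\GL$, and Boolos \cite{Boo80} proved that it has CIP.

Montagna \cite{Mon84} discovered that the predicate version $\QGL$ of $\GL$ does not have FPP.
Smory\'nski \cite{Smo87} simplified the counterexample to
\[
	A_{\mathrm{S}}(p) :\equiv \forall x\, \Box(p \to P(x)).
\]
Iwata and Kurahashi \cite{IK20} raised the possibility that the fixed point theorem holds in some natural extension of $\QGL$.
They proved it in the presence of an axiom $\Box^n \bot$.
They also proved that $A_{\mathrm{S}}(p)$ has no fixed point in the logic of finite transitive irreflexive frames with finite domains, and that the logic of transitive frames of finite height lacks CIP.

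The extensions of $\QGL$ that come from arithmetic are the quantified provability logics.
For theories $T$ and $U$, the logic $\QPL_T(U)$ consists of the formulas all of whose arithmetical instances are provable in $U$, where $\Box$ means provability in $T$.
The two main examples are $\QPL_\PA(\PA)$, which is $\Pi^0_2$-complete by Vardanyan \cite{Var86}, and the true quantified provability logic $\QPL_\PA(\TA)$, which is not arithmetical by Artemov \cite{Art85}.
Here $\TA$ is true arithmetic.
For recent work on these logics, see \cite{Kur22,KK26,JPJ26}.

For the first example, the failure of FPP can be read off from the literature.
Artemov and Japaridze \cite{AJ90} proved that $\QPL_\PA(\PA)$ is valid in all finite transitive irreflexive frames with finite domains, so the result of Iwata and Kurahashi applies to it.
The failure of CIP then follows by Smory\'nski's method.
Neither step applies to $\QPL_\PA(\TA)$, which is valid in no such frame and is not closed under necessitation.
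As far as we know, neither property has been settled for this logic.

We prove that $\QPL_\PA(\TA)$ has FPP and lacks CIP.
More generally, we obtain the following classification.
In it, $\RFN(T)$ is the uniform reflection principle for $T$, pFPP is the version of FPP in which the unknown is a predicate of any arity, and BDP is the Beth definability property.

\begin{thm}\label{Thm:Main}
Let $T$ and $U$ be extensions of elementary arithmetic $\EA$, and let $T$ be elementarily presented.
\begin{enumerate}
	\item The following are equivalent:
	\begin{enumerate}
		\item $\QPL_T(U)$ has FPP.
		\item $A_{\mathrm{S}}(p)$ has a fixed point in $\QPL_T(U)$.
		\item $U + \neg \Box^n \bot \vdash \RFN(T)$ for some $n$.
	\end{enumerate}
	\item $\QPL_T(U)$ has pFPP if and only if $U \vdash \Box^n \bot$ for some $n$.
	\item Suppose that $U \nvdash \Box^n \bot$ for all $n$, or that $T$ and $U$ are consistent and $U$ extends $\PA$.
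	Then $\QPL_T(U)$ has neither CIP nor BDP.
\end{enumerate}
\end{thm}

Table \ref{Tab1} lists some instances.
The fixed points in clause 1 can be computed from the given formula.
For example, the sentence
\begin{equation}\label{Eq:Example}
	\forall x(\Box P(x) \to P(x)) \to \forall x\, \Box P(x)
\end{equation}
is a fixed point of $A_{\mathrm{S}}(p)$ in $\QPL_\PA(\TA)$.
This means that every arithmetical instance of the fixed point equation is true.
By the first row of the table, one cannot also require these instances to be provable in $\PA$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l||c|c|c|c|}
\hline
$T$ & $U$ & FPP & pFPP & CIP & BDP \\
\hline
\hline
$\PA$ & $\PA$ & $\times$ \cite{AJ90,IK20} & $\times$ & $\times$ & $\times$ \\
\hline
$\PA$ & $\PA + \varphi$, $\varphi$ true & $\times$ & $\times$ & $\times$ & $\times$ \\
\hline
$\PA$ & $\PA + \RFN(\PA)$ & $\checkmark$ & $\times$ & $\times$ & $\times$ \\
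\hline
sound & $\TA$ & $\checkmark$ & $\times$ & $\times$ & $\times$ \\
\hline
unsound, infinite height & $\TA$ & $\times$ & $\times$ & $\times$ & $\times$ \\
\hline
consistent, finite height & $\TA$ & $\checkmark$ & $\checkmark$ & $\times$ & $\times$ \\
\hline
\end{tabular}
\caption{FPP, pFPP, CIP and BDP for $\QPL_T(U)$}\label{Tab1}
\end{table}

Section \ref{Sec:Prelim} fixes the terminology.
In Section \ref{Sec:FPP}, we construct fixed points from reflection by a syntactic argument in $\QGL$.
In Section \ref{Sec:CE}, we prove that reflection is necessary, and we treat pFPP.
In Section \ref{Sec:CIP}, we give two implicit definitions that refute CIP and BDP.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{$\QGL$ and $\QS$}

Modal formulas are built from $\bot$ and atomic formulas $P(\vec{x})$ by $\to$, $\forall$ and $\Box$.
There are predicate symbols of every arity, and those of arity $0$ are called propositional variables.
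There are no function symbols and no logical identity.
The other connectives, $\exists$ and $\Diamond$ are abbreviations, and $\boxdot A$ is $A \land \Box A$.
The \textit{modal depth} $\md(A)$ is the maximal number of nested occurrences of $\Box$ in $A$.

The system $\QGL$ adds the schemata $\Box(A \to B) \to (\Box A \to \Box B)$ and $\Box(\Box A \to A) \to \Box A$ (L\"ob's axiom) to classical predicate logic.
Its rules are modus ponens, generalization and necessitation.
It proves $\Box A \to \Box\Box A$ and admits replacement of provable equivalents.

\begin{defn}
A \textit{logic} is a set of modal formulas that contains the theorems of $\QGL$ and is closed under modus ponens and generalization.
The \textit{reflection sentence} $\Rf(B)$ is the universal closure of $\Box B \to B$.
The least logic containing all reflection sentences is denoted by $\QS$ (cf.~\cite{AJ90}).
\end{defn}

A formula $A(H)$ is \textit{modalized} in a predicate symbol $H$ if $H$ occurs in it only under $\Box$.
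We write $A(F)$ for the result of substituting a formula $F(\vec{x})$ for $H(\vec{x})$, renaming bound variables where necessary.
For propositional variables, versions of the following two statements are in \cite{IK20}.

\begin{lem}\label{Lem:Sub}
Let $A(H, \vec{x})$ be modalized in $H$, where the length of $\vec{x}$ is the arity of $H$.
\begin{enumerate}
	\item $\QGL \vdash \Box \forall \vec{x}(F(\vec{x}) \leftrightarrow G(\vec{x})) \to (A(F, \vec{x}) \leftrightarrow A(G, \vec{x}))$.
	\item Put $A_0 :\equiv \bot$ and $A_{n+1}(\vec{x}) :\equiv A(A_n, \vec{x})$.
	Then $\QGL \vdash \Box^n \bot \to \forall \vec{x}(A_n \leftrightarrow A_{n+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $D \equiv \forall \vec{x}(F \leftrightarrow G)$.
Induction on $B$, using $\Box D \to \Box \boxdot D$, shows that $\QGL$ proves $\boxdot D \to (B(F) \leftrightarrow B(G))$ and $\Box D \to (\Box B(F) \leftrightarrow \Box B(G))$ for every $B$.
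The second implication gives the statement.

2. The case $n = 0$ is trivial.
If the statement holds for $n$, then $\QGL \vdash \Box^{n+1} \bot \to \Box \forall \vec{x}(A_n \leftrightarrow A_{n+1})$, and we apply clause 1.
\end{proof}

\subsection{Quantified provability logics}

The language of arithmetic is $\{0, 1, +, \times, <, =\}$, and $\EA$ is $\mathbf{I\Delta_0} + \mathrm{Exp}$.
A formula is \textit{elementary} if it is $\Delta_0$ in exponentiation.
Throughout, $T$ and $U$ are theories in this language that extend $\EA$.
We fix an elementary definition of the axioms of $T$, and with it the usual elementary formula $\Prf(x, y)$ saying that $y$ is a $T$-proof of $x$.
Every recursively enumerable theory has such a presentation.
The theory $U$ need not be recursively enumerable.

For an arithmetical formula $\varphi(\vec{x})$, we write $\Box \varphi(\vec{x})$ for $\exists y\, \Prf(\gn{\varphi(\dot{\vec{x}})}, y)$.
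It has the same free variables as $\varphi$.
The schema $\RFN(T)$ consists of the universal closures of the formulas $\Box \varphi(\vec{x}) \to \varphi(\vec{x})$.
By pairing, it is equivalent over $\EA$ to its restriction to formulas with one free variable.
It is true if and only if $T$ is sound.
We say that $T$ has \textit{finite height} if $T \vdash \Box^n \bot$ for some $n$.

\begin{defn}
An \textit{interpretation} $f$ assigns to each $k$-ary predicate symbol an arithmetical formula with free variables among $x_1, \ldots, x_k$.
It is extended to all modal formulas so as to commute with substitution of variables, the connectives, the quantifiers and $\Box$.
We put
\[
	\QPL_T(U) := \{A : U \vdash f(A) \text{ for every interpretation } f\}.
\]
\end{defn}

We use the following standard facts without further mention.

\begin{fact}[See \cite{Boo93,AB05}]\leavevmode
\begin{enumerate}
	\item If $\EA \vdash \varphi(\vec{x})$, then $\EA \vdash \Box \varphi(\vec{x})$.
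	\item If $\delta(\vec{x})$ is elementary, then $\EA \vdash \delta(\vec{x}) \to \Box \delta(\vec{x})$.
	\item If $\QGL \vdash A$, then $\EA \vdash f(A)$ for every $f$. Hence $\QPL_T(U)$ is a logic.
\end{enumerate}
\end{fact}

Let $h_k :\equiv \Box^{k+1} \bot \land \neg \Box^k \bot$.
These sentences are pairwise incompatible in $\EA$, and $\EA$ proves
\begin{equation}\label{Eq:Height}
	\Box^k \bot \leftrightarrow \bigvee_{j<k} h_j, \qquad
	h_k \to \Box \bigvee_{j<k} h_j, \qquad
	\neg \Box^k \bot \to \bigwedge_{j<k} \Diamond h_j.
\end{equation}
The last implication holds because $\Box \neg h_j \to \Box^{j+1} \bot$ by L\"ob's axiom.

We reserve six predicate symbols $\approx$, $\prec$, $P_0$, $P_1$, $P_+$ and $P_\times$, called the \textit{arithmetical symbols}.
An interpretation is \textit{natural} if it sends them to $x = y$, $x < y$, $x = 0$, $x = 1$, $x + y = z$ and $x \times y = z$, respectively.

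\subsection{Fixed points, interpolation and definability}

\begin{defn}
Let $L$ be a logic and let $A(H, \vec{x})$ be as in Lemma \ref{Lem:Sub}.
A \textit{fixed point} of $A$ in $L$ is a formula $F(\vec{x})$ such that $F(\vec{x}) \leftrightarrow A(F, \vec{x})$ belongs to $L$.
We require that its predicate symbols occur in $A$ and differ from $H$, and that its free variables other than $\vec{x}$ are free in $A$.
The logic $L$ has \textit{pFPP} if every such $A$ has a fixed point in $L$.
It has \textit{FPP} if this holds whenever $H$ is a propositional variable.
\end{defn}

\begin{defn}
A logic $L$ has \textit{CIP} if for all sentences $A$ and $B$ with $A \to B \in L$, some sentence $J$ in their common predicate symbols satisfies $A \to J \in L$ and $J \to B \in L$.
\end{defn}

\begin{defn}
A sentence $\Gamma(H)$ \textit{implicitly defines} $H$ in $L$ if, for a new symbol $H'$,
\[
	\boxdot \Gamma(H) \land \boxdot \Gamma(H') \to \forall \vec{x}(H(\vec{x}) \leftrightarrow H'(\vec{x})) \in L.
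\]
The logic $L$ has \textit{BDP} if in every such case there is a formula $I(\vec{x})$, in the symbols of $\Gamma$ other than $H$ and with no further free variables, such that $\boxdot \Gamma(H) \to \forall \vec{x}(H(\vec{x}) \leftrightarrow I(\vec{x})) \in L$.
\end{defn}

Deleting $\boxdot$ throughout the last definition gives a stronger property, so our negative results cover that version too.

\section{The fixed point property}\label{Sec:FPP}

The goal of this section is the following theorem.

\begin{thm}[FPP under reflection]\label{Thm:FPP}
Let $A(p)$ be modalized in a propositional variable $p$, and let $n \in \omega$.
One can effectively find a formula $F$ and a finite conjunction $R$ of reflection sentences such that
\[
	\QGL \vdash (\Box^n \bot \lor R) \to (F \leftrightarrow A(F)).
\]
Both contain only predicate symbols of $A$ other than $p$, and every free variable of $F$ is free in $A$.
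\end{thm}

The formula $F$ will be defined by cases, according to which of finitely many reflection sentences is the first to fail.
These cases will already determine all boxed subformulas of $A(F)$.
We can therefore choose $F$ freely in the remaining case, where all the reflection sentences hold.
In this section, $\vdash$ means provability in $\QGL$.

\subsection{Proof of Theorem \ref{Thm:FPP}}

\begin{lem}\label{Lem:Layer}
Let $S$ be a sentence, $B$ a formula, and $S' \equiv S \land \Rf(S \to B)$.
Then
\[
	\vdash \Box(S \land \neg S' \to B) \to \Box(S \to B).
\]
\end{lem}
\begin{proof}
We have $\vdash (S \land \neg S' \to B) \to (\Box(S \to B) \to (S \to B))$.
Indeed, if $\Rf(S \to B)$ holds, then the consequent is one of its instances.
If it fails, then $S'$ fails and the antecedent gives $S \to B$.
Now apply necessitation and L\"ob's axiom.
\end{proof}

Fix $A(p)$, and assume that no variable is both free and bound in it.
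The letters $G$, $X$ and $Y$ range over $p$-free formulas whose free variables are free in $A$, and $S$ ranges over $p$-free sentences.

\begin{defn}
A formula $X$ \textit{follows} a pair $(S, G)$ if $\vdash \neg S \to (X \leftrightarrow G)$.
The pair \textit{determines} a subformula $B(p)$ of $A$ if $\vdash B(X) \leftrightarrow B(Y)$ whenever $X$ and $Y$ follow it.
\end{defn}

\begin{lem}\label{Lem:Step}
Let $\Box C(p)$ be a subformula of $A$, and suppose that $(S, G)$ determines every subformula of $C(p)$ that begins with $\Box$.
Then we can find a pair $(S'', G'')$ such that
\begin{enumerate}
	\item $S''$ is the conjunction of $S$ and two reflection sentences;
	\item every formula that follows $(S'', G'')$ also follows $(S, G)$;
	\item $(S'', G'')$ determines $\Box C(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
Obtain $C^\bot$ from $C(p)$ by substituting $G$ for the occurrences of $p$ under $\Box$, and $\bot$ for the other occurrences.
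Define $C^\top$ in the same way with $\top$.
If $X$ follows $(S, G)$, then by hypothesis we may replace $X$ by $G$ in the boxed subformulas of $C$.
Moreover, no quantifier of $C$ binds a free variable of $X$.
Hence
\begin{equation}\label{Eq:Cases}
	\vdash C(X) \leftrightarrow (\neg X \land C^\bot) \lor (X \land C^\top).
\end{equation}
Put
\[
	S' :\equiv S \land \Rf(S \to C^\bot), \qquad
	S'' :\equiv S' \land \Rf(S' \to C^\top),
\]
and $G'' :\equiv (\neg S \land G) \lor S'$.
Let $X$ follow $(S'', G'')$.
Then
\begin{equation}\label{Eq:Three}
	\vdash \neg S \to (X \leftrightarrow G), \qquad
	\vdash S \land \neg S' \to \neg X, \qquad
	\vdash S' \land \neg S'' \to X.
\end{equation}
The first of these is clause 2.
So (\ref{Eq:Cases}) applies to both $X$ and $G$, and we get $\vdash \neg S \to (C(X) \leftrightarrow C(G))$.
We show that
\begin{equation}\label{Eq:Det}
	\vdash \Box C(X) \leftrightarrow \Box(\neg S \to C(G)) \land \Box(S \to C^\bot) \land \Box(S' \to C^\top).
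\end{equation}

$(\rightarrow)$: By (\ref{Eq:Cases}) and (\ref{Eq:Three}), $C(X)$ provably implies each of
\[
	\neg S \to C(G), \qquad S \land \neg S' \to C^\bot, \qquad S' \land \neg S'' \to C^\top.
\]
Thus $\Box C(X)$ implies these formulas prefixed with $\Box$.
Apply Lemma \ref{Lem:Layer} to the second and the third.

$(\leftarrow)$: It suffices to derive $C(X)$ from the three formulas under $\Box$ on the right.
If $\neg S$ holds, we have $C(G)$ and hence $C(X)$.
If $S \land \neg X$ holds, we have $C^\bot$.
If $S \land X$ holds, then $S'$ holds by (\ref{Eq:Three}), and we have $C^\top$.
In the last two cases, (\ref{Eq:Cases}) gives $C(X)$.

The right side of (\ref{Eq:Det}) does not depend on $X$, which proves clause 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:FPP}]
List the subformulas of $A$ that begin with $\Box$ as $\Box C_1, \ldots, \Box C_r$, in order of length.
Start from $(S_0, G_0) := (\neg \Box^n \bot, A_n)$, where $A_n$ is as in Lemma \ref{Lem:Sub}.2.
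Suppose that $(S_i, G_i)$ determines $\Box C_1, \ldots, \Box C_i$.
Then Lemma \ref{Lem:Step} applies to $\Box C_{i+1}$, and by its clauses 2 and 3 the resulting pair $(S_{i+1}, G_{i+1})$ determines $\Box C_1, \ldots, \Box C_{i+1}$.
At the end, $S_r$ is equivalent to $\neg \Box^n \bot \land R$, where $R$ is a conjunction of $2r$ reflection sentences.
Since $A$ is modalized in $p$, the pair $(S_r, G_r)$ determines $A$.

Let
\[
	F :\equiv (\neg S_r \land G_r) \lor (S_r \land A(G_r)).
\]
The conditions on symbols and variables hold by construction.
Both $F$ and $G_r$ follow $(S_r, G_r)$, so $\vdash A(F) \leftrightarrow A(G_r)$.
Therefore $\vdash S_r \to (F \leftrightarrow A(F))$.

Also, $F$ follows $(S_0, G_0)$, that is, $\vdash \Box^n \bot \to (F \leftrightarrow A_n)$.
Since $\vdash \Box^n \bot \to \Box \Box^n \bot$, Lemma \ref{Lem:Sub}.1 gives $\vdash \Box^n \bot \to (A(F) \leftrightarrow A_{n+1})$.
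By Lemma \ref{Lem:Sub}.2, $\vdash \Box^n \bot \to (F \leftrightarrow A(F))$.
The two implications together prove the theorem.
\end{proof}

\subsection{Consequences of Theorem \ref{Thm:FPP}}

\begin{cor}\label{Cor:Pos}\leavevmode
\begin{enumerate}
	\item Every logic containing $\QS$ has FPP.
	\item If $U + \neg \Box^n \bot \vdash \RFN(T)$ for some $n$, then $\QPL_T(U)$ has FPP.
\end{enumerate}
\end{cor}
\begin{proof}
For clause 1, take $n = 0$.
For clause 2, every interpretation $f$ sends reflection sentences to instances of $\RFN(T)$, and so $U \vdash f(\Box^n \bot \lor R)$.
\end{proof}

For $A_{\mathrm{S}}(p)$ and $n = 0$, the formulas $S_1$ and $G_1$ are equivalent to $\Rf(P(x))$ and $\top$.
This yields the fixed point (\ref{Eq:Example}).

\section{Failure of FPP and pFPP}\label{Sec:CE}

We first prove a strong converse of Corollary \ref{Cor:Pos}.2.

\begin{thm}\label{Thm:Nec}
Let $F$ be a sentence with no predicate symbol other than $P$.
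Then there is $N \in \omega$ with the following property.
For every arithmetical formula $\varphi(y)$, some interpretation $f$ satisfies
\[
	\EA \vdash \neg \Box^N \bot \land f(F \leftrightarrow A_{\mathrm{S}}(F)) \to \forall y(\Box \varphi(y) \to \varphi(y)).
\]
\end{thm}

In Smory\'nski's counter model \cite{Smo87} (see also \cite{IK20}), the truth value of each sentence stabilizes along an infinite chain of worlds, whereas a fixed point of $A_{\mathrm{S}}(p)$ would have to alternate.
We replace each world of that chain by a long block of worlds of two alternating kinds.
This lets us represent any failure of reflection, under $\neg \Box^N \bot$, by a world at which the fixed point equation is false.

Fix $F$, and put
\[
	d := \md(F) + 1, \qquad K := 2d + 2, \qquad N := (2d+1)K - 2.
\]
In the next two subsections, modal formulas have no predicate symbol other than $P$.

\subsection{A counter model}

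The worlds are the natural numbers, and $u$ sees $v$ when $v < u$.
The \textit{level} of $u$ is $\ell(u) := \lfloor u/K \rfloor$.
The largest world of this level is $\hat{u} := (\ell(u) + 1)K - 1$, and worlds of this form are called \textit{tops}.
All tops are odd, and $N+1$ is the top of level $2d$.

Individuals are represented by three \textit{sorts}: $\idle$ (idle), $\wait$ (waiting) and $\act$ (active).
Let $D_u := \{\idle, \wait\}$ for even $u$ and $D_u := \{\idle, \wait, \act\}$ for odd $u$.
For $\ell(v) \leq \ell(u)$, define $t_{u,v} : D_u \to D_v$ by
\[
	t_{u,v}(s) := \begin{cases}
		\wait & \text{if } s = \wait \text{ and } \ell(v) = \ell(u), \\
		\act & \text{if } s = \wait \text{ and } v = \hat{u} - K, \\
		\idle & \text{otherwise.}
	\end{cases}
\]
Thus a waiting individual becomes active exactly at the top of the next lower level.
For a formula $B(\vec{x})$ and a tuple $\vec{s}$ from $D_u$, we define $u \Vdash B[\vec{s}]$ by the classical clauses for $\bot$ and $\to$, together with
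\begin{itemize}
	\item $u \Vdash P[s] \iff s \neq \act$;
	\item $u \Vdash (\forall y B)[\vec{s}] \iff u \Vdash B[\vec{s}, s']$ for all $s' \in D_u$;
	\item $u \Vdash (\Box B)[\vec{s}] \iff v \Vdash B[t_{u,v}(\vec{s})]$ for all $v < u$.
\end{itemize}
Write $u \sim_k u'$ if $u$ and $u'$ have the same parity and agree on $B[\vec{s}]$ for all $B$ with $\md(B) \leq k$ and all $\vec{s}$ from $D_u = D_{u'}$.

\begin{lem}\label{Lem:Stable}\leavevmode
\begin{enumerate}
	\item If $u$ and $u'$ have the same parity and the same level $j$, and $u, u' \geq jK + 2k$, then $u \sim_k u'$.
	\item If $u \geq 2kK$, then $u \sim_k u + K$.
\end{enumerate}
\end{lem}
\begin{proof}
Both clauses are proved by induction on $k$.
Any two worlds $u$ and $u'$ of the same parity satisfy $u \sim_0 u'$.
Call a pair $(v, v')$ with $v < u$ and $v' < u'$ \textit{good} if $v \sim_k v'$ and $t_{u,v} = t_{u',v'}$.
If every $v < u$ is the first member of a good pair, and every $v' < u'$ is the second member of one, then $u \sim_{k+1} u'$ by induction on formulas.

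1. Let $jK + 2(k+1) \leq u < u'$.
For $v < u$, the pair $(v, v)$ is good.
For $u \leq v' < u'$, choose $v \in \{u-2, u-1\}$ of the same parity as $v'$.
Both $v$ and $v'$ have level $j$ and are at least $jK + 2k$.
So $(v, v')$ is good by the induction hypothesis.

2. Let $u \geq 2(k+1)K$ and $u' = u + K$.
For $2kK \leq v < u$, the pair $(v, v+K)$ is good by the induction hypothesis.
For $v < (2k+1)K$, we have $v < \hat{u} - K$.
Hence $t_{u,v}$ and $t_{u',v}$ are both constant with value $\idle$, and $(v, v)$ is good.
These pairs cover all $v < u$ and all $v' < u'$.
\end{proof}

Since $N - 2 = 2dK + 2(d-1)$, clause 1 gives
\begin{equation}\label{Eq:Copies}
	N \sim_{d-1} N-2 \qquad \text{and} \qquad N+1 \sim_{d-1} N-1.
\end{equation}
These four worlds all have level $2d$.

\begin{lem}\label{Lem:Refute}
$N+1 \nVdash F \leftrightarrow A_{\mathrm{S}}(F)$.
\end{lem}
\begin{proof}
For $v \leq N$, we have $t_{N+1,v}(s) = \act$ exactly when $s = \wait$ and $v = N+1-K$.
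Hence $N+1 \Vdash A_{\mathrm{S}}(F)$ if and only if $N+1-K \nVdash F$.
But $N+1-K = 2dK - 1 \geq 2(d-1)K$, so $N+1-K$ and $N+1$ agree on $F$ by Lemma \ref{Lem:Stable}.2.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Nec}}

Fix $\varphi(y)$.
As in Artemov and Japaridze \cite{AJ90}, we represent worlds by sentences and individuals by definable classes of numbers.
The use of (\ref{Eq:Copies}) below is analogous to the treatment of the root in Solovay's completeness proof for $\mathbf{S}$ \cite{Sol76}.

Let $x \mapsto ((x)_0, (x)_1, (x)_2)$ be an elementary bijection between numbers and triples, provably in $\EA$.
Define
\begin{align*}
	\nu_k(x) & :\equiv (x)_0 = \num{k} \land \Prf(\gn{\Box^k \bot}, (x)_1) \qquad (k < N), \\
	\nu_{N+1}(x) & :\equiv (x)_0 = \num{N+1}, \\
	\xi(x) & :\equiv (x)_0 = \num{N} \land \Prf(\gn{\varphi(\dot{y})}, (x)_1) \land \neg \varphi(y), \quad \text{where } y = (x)_2.
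\end{align*}
These formulas are pairwise incompatible, and each $\nu_k$ is elementary.
In $\EA$, $\exists x\, \nu_k(x)$ is equivalent to $\Box^{k+1} \bot$ for $k < N$, and $\neg \exists x\, \xi(x)$ is equivalent to $\forall y(\Box \varphi(y) \to \varphi(y))$.
Moreover,
\begin{equation}\label{Eq:Explicit}
	\EA \vdash \forall x\, \Box \neg \xi(x).
\end{equation}
To see this, argue in $\EA$.
If one of the first two conjuncts of $\xi(x)$ fails, then its failure is provable, because it is elementary.
Otherwise $\Box \varphi(y)$ holds for $y = (x)_2$.
Either way we get $\Box \neg \xi(x)$.

The worlds $u \leq N+1$ are represented by the sentences
\begin{align*}
	\sigma_u & :\equiv h_u \qquad (u < N), \\
	\sigma_N & :\equiv \neg \Box^N \bot \land \neg \exists x\, \xi(x), \\
	\sigma_{N+1} & :\equiv \neg \Box^N \bot \land \exists x\, \xi(x).
\end{align*}
The sorts at $u$ are represented by $\kappa_u^\wait :\equiv \nu_{\hat{u}}$,
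\[
	\kappa_u^\act :\equiv \begin{cases}
		\bot & \text{if } u \text{ is even}, \\
		\nu_u & \text{if } u < N \text{ is odd and not a top}, \\
		\nu_{u+K} & \text{if } u < N \text{ is a top}, \\
		\xi & \text{if } u = N+1,
	\end{cases}
\]
and $\kappa_u^\idle :\equiv \neg \kappa_u^\wait \land \neg \kappa_u^\act$.
Our interpretation is
\[
	f(P(x)) :\equiv \bigwedge_{u \leq N+1} (\sigma_u \to \neg \kappa_u^\act(x)).
\]
Finally, put $u^* := \min\{u, N\}$.
Let $V_u := \{v : v < u\}$ if $u < N$, and $V_u := \{v : v \leq N+1\}$ if $u \in \{N, N+1\}$.

\begin{lem}\label{Lem:Emb}
For $u \leq N+1$, $\EA$ proves the following.
\begin{enumerate}
	\item Exactly one of $\sigma_0, \ldots, \sigma_{N+1}$ holds.
	\item $\sigma_u \to \Box \bigvee_{v \in V_u} \sigma_v$, and $\sigma_u \to \Diamond \sigma_v$ for each $v < u^*$.
	\item If $\sigma_u$ holds, then the formulas $\kappa_u^s$ for $s \in D_u$ partition the numbers into non-empty classes.
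	\item $\sigma_u \land \kappa_u^s(x) \to \Box \kappa_v^{t_{u,v}(s)}(x)$ for each $s \in D_u$ and $v \in V_u$.
\end{enumerate}
\end{lem}
\begin{proof}
Clauses 1 and 2 follow from (\ref{Eq:Height}), since $\sigma_u$ implies $\neg \Box^{u^*} \bot$.

3. The classes $\kappa_u^\wait$ and $\kappa_u^\act$ are disjoint, as the coordinate $(x)_0$ shows.
Any $x$ with $(x)_0 = N+2$ satisfies $\kappa_u^\idle$.
Every $\nu_k$ used at $u$ has $k \geq u$.
It is non-empty trivially if $k = N+1$, and because $\sigma_u$ implies $\Box^{k+1} \bot$ if $k < N$.
The formula $\xi$ is used only at $N+1$, and $\sigma_{N+1}$ asserts that it is non-empty.

4. We separate two cases.

(Case 1): $s = \wait$.
Then $\nu_{\hat{u}}(x)$ holds, and hence so does $\Box \nu_{\hat{u}}(x)$.
If $\ell(v) = \ell(u)$, then $\kappa_v^\wait$ is $\nu_{\hat{u}}$.
If $v = \hat{u} - K$, then $\kappa_v^\act$ is $\nu_{\hat{u}}$.
Otherwise $v < \hat{u} - K$, so $v < N$ and all of $v$, $\hat{v}$ and $v + K$ are less than $\hat{u}$.
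Then $\EA \vdash \nu_{\hat{u}}(x) \to \kappa_v^\idle(x)$.

(Case 2): $s \neq \wait$.
Then $\neg \nu_{\hat{u}}(x)$ holds.
Since $\sigma_u$ implies $\neg \Box^{u^*} \bot$, we also have $\neg \nu_k(x)$ for all $k < u^*$.
These are elementary statements.
Together with (\ref{Eq:Explicit}), they give $\Box \neg \psi(x)$ for every $\psi$ in the list
\[
	\bot, \quad \xi, \quad \nu_{\hat{u}}, \quad \nu_k \ (k < u^*).
\]
It remains to check that $\kappa_v^\wait$ and $\kappa_v^\act$ are in this list.
A top of level at most $\ell(u)$ is either $\hat{u}$ or less than $\ell(u)K \leq u^*$.
This covers $\kappa_v^\wait \equiv \nu_{\hat{v}}$.
If $\kappa_v^\act$ is neither $\bot$ nor $\xi$, then $v < N$, and hence $v < u^*$.
This covers $\kappa_v^\act \equiv \nu_v$.
If in addition $v$ is a top, then $\ell(v) < \ell(u)$, so $v + K$ is a top of level at most $\ell(u)$.
This covers $\kappa_v^\act \equiv \nu_{v+K}$.
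\end{proof}

We abbreviate $\bigwedge_i \kappa_u^{s_i}(x_i)$ by $\kappa_u^{\vec{s}}(\vec{x})$.

\begin{lem}[The Truth Lemma]\label{Lem:Truth}
Let $\md(B(\vec{x})) \leq d$, let $u \leq N+1$, and let $\vec{s}$ be a tuple from $D_u$.
\begin{enumerate}
	\item If $u \Vdash B[\vec{s}]$, then $\EA \vdash \sigma_u \land \kappa_u^{\vec{s}}(\vec{x}) \to f(B)$.
	\item If $u \nVdash B[\vec{s}]$, then $\EA \vdash \sigma_u \land \kappa_u^{\vec{s}}(\vec{x}) \to \neg f(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use simultaneous induction on $B$.
The atomic case follows from clauses 1 and 3 of Lemma \ref{Lem:Emb}, the quantifier case follows from clause 3, and the connectives are immediate.
Let $B \equiv \Box C$, so that $\md(C) \leq d-1$.

1. We claim that $v \Vdash C[t_{u,v}(\vec{s})]$ for every $v \in V_u$.
For $v < u$, this is the hypothesis.
Otherwise $u, v \in \{N, N+1\}$.
Then $v - 2 < u$ and $t_{u,v-2} = t_{u,v}$, so the claim follows from (\ref{Eq:Copies}).
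By the induction hypothesis and necessitation,
\[
	\EA \vdash \Box \bigl(\sigma_v \land \kappa_v^{t_{u,v}(\vec{s})}(\vec{x}) \to f(C)\bigr) \qquad (v \in V_u).
\]
Clauses 2 and 4 of Lemma \ref{Lem:Emb} now give $\EA \vdash \sigma_u \land \kappa_u^{\vec{s}}(\vec{x}) \to \Box f(C)$.

2. Choose $v < u$ with $v \nVdash C[t_{u,v}(\vec{s})]$.
If $v = N$, we may replace it by $N-2$, using (\ref{Eq:Copies}).
So assume $v < u^*$.
By Lemma \ref{Lem:Emb},
\[
	\EA \vdash \sigma_u \land \kappa_u^{\vec{s}}(\vec{x}) \to \Diamond \bigl(\sigma_v \land \kappa_v^{t_{u,v}(\vec{s})}(\vec{x})\bigr).
\]
By the induction hypothesis, the consequent implies $\Diamond \neg f(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Nec}]
The number $N$ depends only on $F$, and $F \leftrightarrow A_{\mathrm{S}}(F)$ has modal depth $d$.
By Lemmas \ref{Lem:Refute} and \ref{Lem:Truth},
\[
	\EA \vdash \sigma_{N+1} \to \neg f(F \leftrightarrow A_{\mathrm{S}}(F)).
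\]
The theorem follows, because $\sigma_{N+1}$ is equivalent to $\neg \Box^N \bot \land \neg \forall y(\Box \varphi(y) \to \varphi(y))$.
\end{proof}

\subsection{Consequences of Theorem \ref{Thm:Nec}}

\begin{proof}[Proof of Theorem \ref{Thm:Main}.1]
(a) $\Rightarrow$ (b) is trivial, and (c) $\Rightarrow$ (a) is Corollary \ref{Cor:Pos}.2.
For (b) $\Rightarrow$ (c), apply Theorem \ref{Thm:Nec} to a fixed point $F$ of $A_{\mathrm{S}}(p)$.
Since $U \vdash f(F \leftrightarrow A_{\mathrm{S}}(F))$ for every $f$, we obtain $U + \neg \Box^N \bot \vdash \RFN(T)$.
\end{proof}

\begin{cor}\leavevmode
\begin{enumerate}
	\item $\QPL_T(\TA)$ has FPP if and only if $T$ is sound or has finite height.
	\item For a sentence $\psi$, $\QPL_T(T + \psi)$ has FPP if and only if $T + \psi \vdash \Box^n \bot$ for some $n$.
\end{enumerate}
\end{cor}
\begin{proof}
1. For $U = \TA$, condition (c) says that $\RFN(T)$ is true or some $\Box^n \bot$ is true.

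2. The direction from right to left is immediate from (c).
Conversely, suppose that $T + \theta \vdash \RFN(T)$, where $\theta \equiv \psi \land \neg \Box^n \bot$.
Then $T + \theta \vdash \Box \neg \theta \to \neg \theta$, and hence $T \vdash \Box \neg \theta \to \neg \theta$.
L\"ob's theorem gives $T \vdash \neg \theta$.
\end{proof}

\subsection{A counterexample to pFPP}

An \textit{order formula} is an arithmetical formula whose atomic subformulas are $\bot$, $x = y$ or $x < y$, with $x$ and $y$ variables.
The theory of a discrete linear order with least element $0$ and a successor function eliminates quantifiers (see \cite[Section 3.2]{End01}), and $\EA$ proves its axioms.
So every order formula $\psi$ is equivalent in $\EA$ to a quantifier-free formula in $0$, successor, $=$ and $<$.
In particular, $\EA \vdash \psi \to \Box \psi$.

A \textit{modal order formula} is a modal formula with no predicate symbols other than $\approx$ and $\prec$.
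For such a formula $B$ and $k \in \omega$, we define an order formula $B^{(k)}$.
The translation replaces $\approx$ and $\prec$ by $=$ and $<$, commutes with the connectives and quantifiers, and satisfies $(\Box C)^{(k)} \equiv \bigwedge_{j<k} C^{(j)}$.

\begin{lem}\label{Lem:Order}
Let $f$ be natural and let $B$ be a modal order formula.
\begin{enumerate}
	\item $\EA \vdash h_k \to (f(B) \leftrightarrow B^{(k)})$.
	\item If $\md(B) \leq k$, then $\EA \vdash \neg \Box^k \bot \to (f(B) \leftrightarrow B^{(k)})$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $B$, for both clauses and all $k$ at once.
Only $B \equiv \Box C$ needs an argument.
Let $\theta$ be $h_k$ in clause 1 and $\neg \Box^k \bot$ in clause 2.

For $j < k$, the formula $\theta \land \neg C^{(j)}$ implies $\Diamond h_j \land \Box \neg C^{(j)}$.
By clause 1 for $C$, it implies $\Diamond \neg f(C)$.
Thus $\EA \vdash \theta \land f(B) \to B^{(k)}$.

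For the converse, since $\EA \vdash B^{(k)} \to \Box B^{(k)}$, it suffices to prove $\theta \to \Box(B^{(k)} \to f(C))$ in $\EA$.
In clause 1, this follows from $h_k \to \Box \bigvee_{j<k} h_j$ and clause 1 for $C$.
In clause 2, we have $\md(C) \leq k-1$ and $\EA \vdash \bigvee_{j<k-1} h_j \lor \neg \Box^{k-1} \bot$.
So the two clauses for $C$ give $\EA \vdash B^{(k)} \to f(C)$, and we apply necessitation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}.2]
$(\Leftarrow)$: This follows from Lemma \ref{Lem:Sub}.2.

$(\Rightarrow)$: Let $F(x)$ be a fixed point in $\QPL_T(U)$ of
\[
	A(H, x) :\equiv \forall y \bigl(x \prec y \lor \Diamond \forall z(H(z) \leftrightarrow z \prec y)\bigr),
\]
and let $k := \md(F)$.
Suppose that $U + \neg \Box^{k+1} \bot$ has a model $M$.
Apply Lemma \ref{Lem:Order}.2 to $F$ with $k$, and to $A(F, x)$ with $k+1$.
We obtain
\[
	M \models \forall x \Bigl(F^{(k)}(x) \leftrightarrow \forall y \leq x \bigvee_{j \leq k} \forall z(F^{(j)}(z) \leftrightarrow z < y)\Bigr).
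\]
Let $X_j$ be the subset of $M$ defined by $F^{(j)}$.
Let $m$ be the least natural number such that $\{i : i < m\}$ is none of $X_0, \ldots, X_k$.
The right side of the equivalence defines $\{i : i < m\}$.
Hence this set is $X_k$, contrary to the choice of $m$.
Therefore $U \vdash \Box^{k+1} \bot$.
\end{proof}

\section{Failure of CIP and BDP}\label{Sec:CIP}

The following theorem includes Theorem \ref{Thm:Main}.3.

\begin{thm}\label{Thm:CIP}\leavevmode
\begin{enumerate}
	\item If $U \nvdash \Box^n \bot$ for all $n$, then no logic contained in $\QPL_T(U)$ has CIP or BDP.
	\item If $T$ and $U$ are consistent and $U$ extends $\PA$, then $\QPL_T(U)$ has neither CIP nor BDP.
\end{enumerate}
\end{thm}

Since $\QS \subseteq \QPL_\PA(\TA)$, clause 1 applies to $\QS$.

\subsection{Preparation for the proof of Theorem \ref{Thm:CIP}}

Let $Q$ be a new unary predicate symbol, which will name a number.

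\begin{lem}\label{Lem:Uniform}
Let $L \subseteq \QPL_T(U)$ be a logic with CIP or BDP.
Let $\Gamma(H)$ and $B(H)$ be sentences in $H$, $Q$ and arithmetical symbols, such that $\Gamma(H)$ implicitly defines $H$ in $L$ and $B(H)$ contains no $\Box$.
For each $n$, let $f_n$ be a natural interpretation with $f_n(Q(x)) \equiv (x = \num{n})$ and $\EA \vdash f_n(\Gamma(H))$.

Then there is a modal formula $J^*(z)$, containing only $\approx$ and the arithmetical symbols of $\Gamma$ and $B$, such that for natural $f$ and all $n$,
\[
	U \vdash f_n(B(H)) \leftrightarrow f(J^*)(\num{n}).
\]
\end{lem}
\begin{proof}
If $L$ has BDP, let $J :\equiv B(I)$, where $I$ is the explicit definition of $H$.
If $L$ has CIP, let $J$ be an interpolant of
\[
	\boxdot \Gamma(H) \land B(H) \to (\boxdot \Gamma(H') \to B(H')),
\]
which belongs to $L$, and let $f_n$ interpret $H'$ as it interprets $H$.
In either case $J$ contains neither $H$ nor $H'$.
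Since $\EA \vdash f_n(\boxdot \Gamma(H))$, we get $U \vdash f_n(B(H)) \leftrightarrow f_n(J)$.

Obtain $J^*(z)$ from $J$ by replacing each $Q(x)$ by $x \approx z$, where $z$ is a new variable.
Then $\EA \vdash f(J^*)(\num{n}) \leftrightarrow f_n(J)$, by induction on the subformulas of $J$.
The step for $\Box$ uses necessitation and the fact that substitution of a numeral commutes with $\Box$, provably in $\EA$.
\end{proof}

\subsection{An implicit definition of parity}

\begin{proof}[Proof of Theorem \ref{Thm:CIP}.1]
Let $\mathrm{Min}(x)$ and $\mathrm{Two}(y, x)$ be modal order formulas without $\Box$ whose natural interpretations are equivalent in $\EA$ to $x = 0$ and $x = y + 2$.
Put
\begin{align*}
	\Gamma(H) & :\equiv \forall x \bigl(H(x) \leftrightarrow \mathrm{Min}(x) \lor \exists y(\mathrm{Two}(y, x) \land \Diamond H(y))\bigr), \\
	B(H) & :\equiv \exists x(Q(x) \land H(x)).
\end{align*}
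The usual proof of the uniqueness of fixed points shows that $\Gamma(H)$ implicitly defines $H$ in $\QGL$.
Indeed, let $D \equiv \forall x(H(x) \leftrightarrow H'(x))$.
By Lemma \ref{Lem:Sub}.1, $\boxdot \Gamma(H) \land \boxdot \Gamma(H')$ implies $\boxdot(\Box D \to D)$, and this implies $D$ by L\"ob's axiom.

By the diagonal lemma, choose $\eta(x)$ such that
\[
	\EA \vdash \eta(x) \leftrightarrow x = 0 \lor \exists y(x = y + 2 \land \Diamond \eta(y)).
\]
By induction on $k$, $\EA$ proves $\eta(\num{2k}) \leftrightarrow \neg \Box^k \bot$ and $\neg \eta(\num{2k+1})$.
Let $f_n$ be natural, with $f_n(Q(x)) \equiv (x = \num{n})$ and $f_n(H(x)) \equiv \eta(x)$.
Then $\EA$ proves $f_n(\Gamma(H))$ and $f_n(B(H)) \leftrightarrow \eta(\num{n})$.

Suppose that some logic contained in $\QPL_T(U)$ has CIP or BDP.
Lemma \ref{Lem:Uniform} gives a modal order formula $J^*(z)$ with $U \vdash \eta(\num{n}) \leftrightarrow f(J^*)(\num{n})$ for all $n$.
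By compactness, $U \cup \{\neg \Box^k \bot : k \in \omega\}$ has a model $M$.
The standard numbers that satisfy $f(J^*)$ in $M$ are exactly the even ones.
But by Lemma \ref{Lem:Order}.2, $f(J^*)$ is equivalent in $M$ to an order formula.
By quantifier elimination, the standard numbers satisfying it form a finite or cofinite set.
This is a contradiction.
\end{proof}

\subsection{An implicit definition of truth}

The preceding example does not work when $U \vdash \Box^n \bot$.
For Theorem \ref{Thm:CIP}.2, we instead adapt Artemov's use of Tennenbaum's argument \cite{Art85} (see \cite[Chapter 17]{Boo93} and \cite{Kur22}).
Artemov's lemma has $\neg \Box \bot$ as a hypothesis.
We need a version without it, so we include the proof.

For an arithmetical formula $\psi$, possibly containing $Q$ and $H$, let $\psi^\circ$ be its usual relational translation into the arithmetical symbols, with $\approx$ in place of $=$.
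Let $\PA^-$ be the finitely axiomatized theory of non-negative parts of discretely ordered rings.
Let $\chi$ be the conjunction of $(\PA^-)^\circ$ with sentences saying the following:
\begin{itemize}
	\item $\approx$ is an equivalence relation respected by the arithmetical symbols and $Q$;
	\item each of $P_0$, $P_1$ and $Q$ holds of exactly one class;
	\item $P_+$ and $P_\times$ are graphs of total operations on the classes.
\end{itemize}

Choose a $\Delta_0$ formula $\beta(y)$ with $\PA \vdash \Box \bot \leftrightarrow \exists y\, \beta(y)$.
For $i \in \{0, 1\}$, choose a $\Delta_0$ formula $\delta_i(e, y)$ such that, in $\PA$, $\exists y\, \delta_i(e, y)$ says that program $e$ halts on input $e$ with output $i$.
Let
\[
	\theta(e, c) :\equiv \exists y \leq c\, \bigl(\delta_1(e, y) \land \forall y' \leq y\, \neg \delta_0(e, y')\bigr).
\]
Write $\Dec(D)$ for the universal closure of $(D \to \Box D) \land (\neg D \to \Box \neg D)$, and put
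\begin{align*}
	\Std :\equiv {} & \chi \land \bigl(\forall c(Q(c) \to \forall y \leq c\, \neg \beta(y))\bigr)^\circ \\
	& \land \Dec(P_0(x)) \land \Dec((y = x+1)^\circ) \land \Dec(\theta^\circ(e, c)).
\end{align*}

Let $f$ be any interpretation, and let $M \models \PA + f(\Std)$.
The formulas assigned to the arithmetical symbols define, modulo $f(\approx)$, a model $\mathfrak{A}$ of $\PA^-$.
Let $c$ be the element of $\mathfrak{A}$ named by $Q$.
By recursion in $M$, let $b_0$ be the least representative of $0^{\mathfrak{A}}$, and let $b_{m+1}$ be the least representative of the successor of the class of $b_m$.
Let $j(m)$ be the class of $b_m$.
Induction in $M$ is available for all formulas about $\mathfrak{A}$.
It shows that $j$ preserves $+$, $\times$ and $<$, and that every element below $j(m)$ is $j(m')$ for some $m' < m$.
Thus $j$ maps $M$ isomorphically onto an initial segment of $\mathfrak{A}$, and it preserves $\Delta_0$ formulas.

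\begin{lem}\label{Lem:Std}
The element $c$ is in the range of $j$.
\end{lem}
\begin{proof}
Suppose not, so that $c$ lies above the range of $j$.

(Case 1): $M \models \Box \bot$.
Then $M \models \beta(y)$ for some $y$.
So $\mathfrak{A} \models \beta(j(y))$ and $j(y) < c$, contrary to $\Std$.

(Case 2): $M \models \neg \Box \bot$.
For each of the three formulas $D$ to which $\Dec$ is applied, $M$ satisfies $f(D) \leftrightarrow \Box f(D)$ and $\neg f(D) \leftrightarrow \Box \neg f(D)$.
So $f(D)$ is $\Delta_1$ in $M$.
Consequently $m \mapsto b_m$ is a total $\Sigma_1$-definable function in $M$.
With a representative of $c$ as a parameter, so is
\[
	g(m) := \begin{cases} 0 & \text{if } \mathfrak{A} \models \theta(j(m), c), \\ 1 & \text{otherwise.} \end{cases}
\]
Let $e \in M$ be a program that computes $g$ in $M$.

If $g(e) = 1$, then in $M$ some $y$ satisfies $\delta_1(e, y)$ and no $y'$ satisfies $\delta_0(e, y')$.
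So $j(y)$ witnesses $\theta(j(e), c)$, and $g(e) = 0$.
If $g(e) = 0$, then in $M$ some $y'$ satisfies $\delta_0(e, y')$ and no $y$ satisfies $\delta_1(e, y)$.
A witness of $\theta(j(e), c)$ would have to lie outside the range of $j$, and hence above $j(y')$, which is impossible.
So $g(e) = 1$.
Both values lead to a contradiction.
\end{proof}

Next, let $\Phi(x, X)$ be an arithmetical formula, with an additional unary predicate $X$, expressing one step of Tarski's definition of satisfaction.
It says that $x = \seq{\gn{\psi}, s}$ for a formula $\psi$ and a finite assignment $s$, and that one of the following holds:
\begin{itemize}
	\item $\psi$ is atomic and true under $s$;
	\item $\psi$ is $\psi_0 \to \psi_1$, and $X(\seq{\gn{\psi_0}, s})$ implies $X(\seq{\gn{\psi_1}, s})$;
	\item $\psi$ is $\forall v\, \psi_0$, and $X(\seq{\gn{\psi_0}, s[v := a]})$ holds for all $a$.
\end{itemize}
Here $\bot$ counts as atomic, and unassigned variables have value $0$.
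Put $\tau_0(x) :\equiv \bot$ and $\tau_{k+1}(x) :\equiv \Phi(x, \tau_k)$.
By induction on $\psi$, if $\psi$ has fewer than $k$ occurrences of $\to$ and $\forall$, then $\PA$ proves that $\tau_k(\seq{\gn{\psi}, s})$ is equivalent to $\psi$ evaluated at $s$.
We use a G\"odel numbering in which the number of a formula exceeds its length.
So, writing $\epsilon$ for the empty assignment, we have
\begin{equation}\label{Eq:Tarski}
	\PA \vdash \tau_n(\seq{\num{n}, \epsilon}) \leftrightarrow \psi
\end{equation}
whenever $n$ is the G\"odel number of a sentence $\psi$.

\begin{proof}[Proof of Theorem \ref{Thm:CIP}.2]
Let $H$ be binary.
Let $\Gamma(H)$ be the conjunction of $\Std$, the sentence saying that $H$ respects $\approx$, and
\[
	\Bigl(\forall c\, \forall i\, \forall x \bigl(Q(c) \to (H(i, x) \leftrightarrow i \leq c \land \exists k(i = k+1 \land \Phi(x, H(k, \cdot))))\bigr)\Bigr)^\circ.
\]
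Let $B(H) :\equiv \bigl(\exists c\, \exists x(Q(c) \land x = \seq{c, \epsilon} \land H(c, x))\bigr)^\circ$.

We first show that $\Gamma(H)$ implicitly defines $H$ in $\QPL_T(U)$.
Let $f$ be any interpretation and let $M \models \PA + f(\Gamma(H) \land \Gamma(H'))$.
In the associated structure $\mathfrak{A}$, the sets $H(i, \cdot)$ and $H'(i, \cdot)$ are empty for $i = 0$ and for $i > c$.
If $H$ and $H'$ agree at $i$, then they agree at $i+1$.
By induction in $M$, they agree at $j(m)$ for every $m \in M$.
By Lemma \ref{Lem:Std}, this includes every $i \leq c$.
Hence $f(H)$ and $f(H')$ coincide in $M$.

Now let $f_n$ be natural, with
\[
	f_n(Q(x)) \equiv (x = \num{n}), \qquad f_n(H(i, x)) \equiv \bigvee_{k \leq n}(i = \num{k} \land \tau_k(x)).
\]
We check that $\EA \vdash f_n(\Gamma(H))$.
The conjunct $\chi$ and the congruence condition are clear.
Since $T$ is consistent, $\forall y \leq \num{n}\, \neg \beta(y)$ is a true $\Delta_0$ sentence.
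The conjuncts $\Dec(D)$ hold because each $f_n(D)$ is logically equivalent to a $\Delta_0$ formula.
The recursion clause follows from the definition of $\tau_k$, by separating the cases $i = 0, \ldots, n$ and $i > n$.

Suppose that $\QPL_T(U)$ has CIP or BDP.
The sentence $f_n(B(H))$ is equivalent to $\tau_n(\seq{\num{n}, \epsilon})$.
By Lemma \ref{Lem:Uniform} and (\ref{Eq:Tarski}), a single arithmetical formula $\iota(z)$ satisfies $U \vdash \iota(\gn{\psi}) \leftrightarrow \psi$ for all sentences $\psi$.
By the diagonal lemma, $U$ is inconsistent, contrary to our assumption.
\end{proof}

\section{Concluding remarks}

Theorem \ref{Thm:Main} settles FPP and pFPP for every pair $T$, $U$ considered here.
For consistent $T$ and $U$, it also settles CIP and BDP, except when $U$ proves some $\Box^n \bot$ and does not extend $\PA$.
Our argument for metatheories proving $\Box^n \bot$ uses induction on formulas containing an arbitrary interpretation of $H$, so it does not extend directly to this case.

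\begin{prob}
Are there consistent extensions $T$ and $U$ of $\EA$ such that $\QPL_T(U)$ has CIP?
\end{prob}

The single formula $A_{\mathrm{S}}(p)$ decides whether a quantified provability logic has FPP.
When FPP fails, some formulas still have fixed points, and Iwata and Kurahashi \cite{IK20} gave a sufficient syntactic condition for this in $\QGL$.
For $\QPL_\PA(\PA)$, having a fixed point is a $\Sigma^0_3$ condition by definition.

\begin{prob}
Is the set of formulas $A(p)$ that have a fixed point in $\QPL_\PA(\PA)$ $\Sigma^0_3$-complete?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Art85}
Sergei~N. Artemov.
\newblock Nonarithmeticity of truth predicate logics of provability.
\newblock {\em Soviet Mathematics Doklady}, 32:403--405, 1985.

\bibitem{AB05}
Sergei~N. Artemov and Lev~D. Beklemishev.
\newblock Provability logic.
\newblock In D.~Gabbay and F.~Guenthner, editors, {\em Handbook of Philosophical Logic}, volume~13, pages 189--360. Springer, Dordrecht, 2nd edition, 2005.

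\bibitem{AJ90}
Sergei~N. Artemov and Giorgie Dzhaparidze (Japaridze).
\newblock Finite {K}ripke models and predicate logics of provability.
\newblock {\em The Journal of Symbolic Logic}, 55(3):1090--1098, 1990.

\bibitem{Boo79}
George Boolos.
\newblock {\em The Unprovability of Consistency}.
\newblock Cambridge University Press, Cambridge, 1979.

\bibitem{Boo80}
George Boolos.
\newblock On systems of modal logic with provability interpretations.
\newblock {\em Theoria}, 46(1):7--18, 1980.

\bibitem{Boo93}
George Boolos.
\newblock {\em The Logic of Provability}.
\newblock Cambridge University Press, Cambridge, 1993.

\bibitem{End01}
Herbert~B. Enderton.
\newblock {\em A Mathematical Introduction to Logic}.
\newblock Academic Press, San Diego, 2nd edition, 2001.

\bibitem{IK20}
Sohei Iwata and Taishi Kurahashi.
\newblock Fixed-point properties for predicate modal logics.
\newblock {\em Annals of the Japan Association for Philosophy of Science}, 29:1--25, 2020.

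\bibitem{JPJ26}
Joost~J. Joosten, Cosimo Perini~Brogi, and Dick de~Jongh.
\newblock The strictly positive fragment of the true quantified provability logic of {P}eano arithmetic.
\newblock arXiv:2612.43614, 2026.

\bibitem{KK26}
Haruka Kogure and Taishi Kurahashi.
\newblock Finite {K}ripke models and provability interpretations in quantified modal logic.
\newblock arXiv:2604.25780, 2026.

\bibitem{Kur22}
Taishi Kurahashi.
\newblock On inclusions between quantified provability logics.
\newblock {\em Studia Logica}, 110:165--188, 2022.

\bibitem{Mon84}
Franco Montagna.
\newblock The predicate modal logic of provability.
\newblock {\em Notre Dame Journal of Formal Logic}, 25(2):179--189, 1984.

\bibitem{Sam76}
Giovanni Sambin.
\newblock An effective fixed-point theorem in intuitionistic diagonalizable algebras.
\newblock {\em Studia Logica}, 35(4):345--361, 1976.

\bibitem{Smo78}
Craig Smory\'nski.
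\newblock Beth's theorem and self-referential sentences.
\newblock In {\em Logic Colloquium '77}, pages 253--261. North-Holland, Amsterdam, 1978.

\bibitem{Smo87}
Craig Smory\'nski.
\newblock Quantified modal logic and self-reference.
\newblock {\em Notre Dame Journal of Formal Logic}, 28(3):356--370, 1987.

\bibitem{Sol76}
Robert~M. Solovay.
\newblock Provability interpretations of modal logic.
\newblock {\em Israel Journal of Mathematics}, 25:287--304, 1976.

\bibitem{Var86}
Valery~A. Vardanyan.
\newblock Arithmetic complexity of predicate logics of provability and their fragments.
\newblock {\em Soviet Mathematics Doklady}, 33:569--572, 1986.

\end{thebibliography}

\end{document}
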